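\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.25cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The symplectic Hadamard theorem by a single Moser flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D05}

\begin{document}

\begin{abstract}
We give a short proof of Cristofaro-Gardiner's theorem that a simply connected
symplectic manifold with a complete compatible metric of nonpositive curvature
is standard. The symplectomorphism comes from one explicit Moser flow, and no
theory of Weinstein manifolds is needed.
\end{abstract}

\maketitle

\section{Introduction}

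A symplectic manifold has Darboux coordinates near each of its points, but it
is usually hard to decide whether one Darboux chart can cover all of it.
Riemannian geometry has a classical criterion of this kind: by \emph{Hadamard's
theorem}, normal coordinates are global on every complete, simply connected
manifold of nonpositive curvature. McDuff and Salamon asked whether the same
hypothesis suffices in the symplectic setting.

\begin{question}[{\cite[Prob.~51]{MS}}]
Does a complete compatible metric of nonpositive curvature on a simply
connected symplectic manifold guarantee a global Darboux chart onto
$\mathbb{R}^{2n}$?
\end{question}

Cristofaro-Gardiner \cite{CG} recently showed that it does. We give a simpler
proof of his theorem, which reads as follows.

\begin{thm}\label{thm:main}
Suppose that $(M^{2n},\omega)$ is a simply connected symplectic manifold, and
that $J$ is a compatible almost complex structure whose metric $g$ is complete
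and has nonpositive sectional curvature. Then there is a diffeomorphism
$\Psi\colon\mathbb{R}^{2n}\to M$ with $\Psi^*\omega=\omega_{std}$.
\end{thm}

Here \emph{compatible} means that $g(u,v)=\omega(u,Jv)$ is a Riemannian metric.
This implies $|Jv|=|v|$ and $|\omega(u,v)|\le|u|\,|v|$, where $|\cdot|$ always
denotes length with respect to $g$.

The K\"ahler case is due to McDuff \cite{McDuff}. The proof in \cite{CG}
follows her plan and has three steps. First, an identity between the Levi form
and the Riemannian Hessian, combined with Hessian comparison, shows that the
Levi two-form of the squared distance function is symplectic. Next, results on
Weinstein manifolds from \cite{CE} show that this form is standard. Finally,
Moser's method \cite{Moser} identifies it with $\omega$, after a primitive of
$\omega$ has been constructed and shown to grow linearly.

We keep the Levi two-form, but get its positivity by differentiating one
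inequality, with no Hessian identity. We replace the other two steps by a single
Moser flow, which leads directly from a constant form to $\omega$. It requires
neither Weinstein theory nor a primitive of $\omega$. Besides Hadamard's theorem
and the Gauss lemma, the only Riemannian input is the standard contraction
inequality \eqref{eqn:contract}, which is also used in \cite{CG}.

\subsection{On AI use}

This note was written by an AI system, Claude, which also found the argument.
It has not been refereed. The proof borrows ideas from \cite{McDuff,CG} and from
\cite{BLM,Meinrenken}, and these are credited where they occur. No result of
those papers is assumed.

\section{The proof}

\subsection{Radial contraction and the key estimate}

Choose $p\in M$ and put $V=T_pM$. Hadamard's theorem \cite[Thm.~12.8]{Lee} says
that $\exp_p\colon V\to M$ is a diffeomorphism. We use it to regard $\omega$,
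$J$ and $g$ as tensors on the vector space $V$, and we view vector fields as
maps $V\to V$. Let $r\colon V\to[0,\infty)$ be the Euclidean norm defined by
$g_p$, let $E(y)=y$ be the Euler vector field, and let $m_t(y)=ty$. The Gauss
lemma \cite[Thm.~6.9]{Lee} says that, away from the origin,
\begin{equation}\label{eqn:gauss}
g(E,\cdot)=r\,dr,\qquad |dr|=1 .
\end{equation}
Nonpositive curvature gives, for every tangent vector $v$,
\begin{equation}\label{eqn:contract}
|dm_t(v)|\le t\,|v|\qquad(0\le t\le1).
\end{equation}
The short standard proof of \eqref{eqn:contract} is recalled in the appendix.

Define $\theta=\iota_E\omega$ and $\Omega=\frac12 d\theta$. Since $\omega$ is
closed, Cartan's formula gives
\begin{equation}\label{eqn:Omega}
2\Omega=\mathcal{L}_E\omega=\frac{d}{dt}\Big|_{t=1}m_t^*\omega .
\end{equation}

\begin{lemma}\label{lem:key}
We have $\Omega(v,Jv)\ge|v|^2$ for every tangent vector $v$, and
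$\Omega=\omega$ at the origin.
\end{lemma}

\begin{proof}
For $0\le t\le1$, \eqref{eqn:contract} gives
\[
(m_t^*\omega)(v,Jv)\le|dm_t(v)|\,|dm_t(Jv)|\le t^2|v|^2 ,
\]
with equality at $t=1$. So at $t=1$ the derivative of the left side is at least
that of the right side. By \eqref{eqn:Omega}, this says that
$2\Omega(v,Jv)\ge2|v|^2$. At the origin $m_t^*\omega=t^2\omega$, and
\eqref{eqn:Omega} gives the second claim.
\end{proof}

\subsubsection{More about the form $\Omega$}

By \eqref{eqn:gauss} we have $4\Omega=-d(d(r^2)\circ J)$. This is the Levi
two-form used in \cite{McDuff,CG}, so the inequality in Lemma~\ref{lem:key} is
the estimate \cite[Lem.~2.1.1]{CG}. The description of this form as a Lie
derivative appears in the appendix of \cite{CG}. Differentiating at a case of
equality is the familiar device which shows that calibrated submanifolds are
minimal.

\subsection{The rest of the proof}

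The Moser argument of \cite{McDuff,CG} runs along the segment from $\omega$ to
the Levi two-form. We run it along the whole ray $\omega+s\Omega$, $s\ge0$. The
derivative of this path has the ready-made primitive $\theta/2$. As
$s\to\infty$ the Moser flow draws every point into the origin, where the forms
look constant after magnification. To reach the limit in finite time, we will
put $1+s=t^{-2}$ and magnify by $1/t$.

For $t\in[0,1]$, consider the closed forms
\[
\eta_t=t^2\omega+(1-t^2)\Omega .
\]
By Lemma~\ref{lem:key}, $\eta_t=\omega$ at the origin, and
$\eta_t(v,Jv)\ge|v|^2$ everywhere. In particular $\eta_t$ is nondegenerate, so
\[
\iota_{Z_t}\eta_t=\theta
\]
defines a vector field $Z_t(y)$ that is smooth in $(t,y)\in[0,1]\times V$. We
need two facts about it.

\begin{lemma}\label{lem:Z}
For every $t\in[0,1]$:
\begin{enumerate}
\item[(i)] $0<dr(Z_t)\le r$ away from the origin;
\item[(ii)] $Z_t-E$ and its first derivatives vanish at the origin.
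\end{enumerate}
\end{lemma}

\begin{proof}
(i) Away from the origin $\theta\ne0$, so $Z_t\neq0$. As in \cite[\S2.2]{CG},
we evaluate $\theta$ on $JZ_t$. By \eqref{eqn:gauss},
\[
r\,dr(Z_t)=g(E,Z_t)=\theta(JZ_t)=\eta_t(Z_t,JZ_t)\ge|Z_t|^2 .
\]
The right side is positive and is at least $dr(Z_t)^2$, which gives (i).

(ii) We have $\iota_{Z_t-E}\,\eta_t=\iota_E(\omega-\eta_t)$. Both $E$ and
$\omega-\eta_t$ vanish at the origin, so the right side and its first
derivatives vanish there. Now use that $\eta_t$ is nondegenerate.
\end{proof}

\subsubsection{The rescaled flow}

By (ii) and Taylor's formula, the vector field
\[
W_t(x)=\frac{Z_t(tx)-tx}{t^2}=\int_0^1(1-u)\,D^2Z_t(utx)(x,x)\,du
\]
extends smoothly to all $(t,x)\in[0,1]\times V$, and $W_t(0)=0$. This is the
rescaling with which Bursztyn, Lima and Meinrenken \cite{BLM} linearize
Euler-like vector fields; see \cite[\S2]{Meinrenken}, where it yields the local
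Darboux theorem. Its purpose is that, for $t>0$ and $y(t)=t\,x(t)$,
\begin{equation}\label{eqn:rescale}
\dot x=W_t(x)\quad\Longleftrightarrow\quad \dot y=t^{-1}Z_t(y).
\end{equation}

\begin{prop}\label{prop:flow}
The field $W_t$ generates a smooth family of diffeomorphisms
$\varphi_t\colon V\to V$, $t\in[0,1]$, with $\varphi_0=\mathrm{id}$.
\end{prop}

\begin{proof}
We must show that every maximal integral curve $x(t)$ is defined on all of
$[0,1]$, and for this it suffices to show that it is bounded. Since $W_t(0)=0$,
we may assume that $x(t)$ never vanishes.

On $[0,1]\times(V\setminus\{0\})$ define
\[
b=\frac1{dr(Z_t)}-\frac1r .
\]
By Lemma~\ref{lem:Z}(i), $b$ is continuous and $b\ge0$. By
Lemma~\ref{lem:Z}(ii), $dr(Z_t)=r+O(r^2)$ as $r\to0$, uniformly in $t$, so $b$
is bounded near the origin. Hence for each $R>0$ there is a constant $C_R$ with
$b\le C_R$ on $[0,1]\times\{0<r\le R\}$.

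For $t>0$ put $y(t)=t\,x(t)$ and $\rho(t)=r(y(t))$. By \eqref{eqn:rescale},
$\dot\rho=dr(Z_t)/t>0$, and therefore
\begin{equation}\label{eqn:growth}
\frac{d}{dt}\log r(x(t))=\frac{\dot\rho}{\rho}-\frac1t=-\,b(t,y(t))\,\dot\rho .
\end{equation}
Fix a time $t_0>0$ at which the curve is defined, and let $R=\rho(t_0)$. The
right side of \eqref{eqn:growth} is nonpositive, so $r(x(t))\le r(x(t_0))$ for
$t\ge t_0$. For $0<t\le t_0$ we have $0<\rho(t)\le R$, so integrating
\eqref{eqn:growth} from $t$ to $t_0$ gives $r(x(t))\le e^{RC_R}\,r(x(t_0))$.
Thus the curve is bounded.
\end{proof}

\subsection{Moser deformation}

Let $\omega_p$ be the constant symplectic form on $V$ that agrees with $\omega$
at the origin.

\begin{prop}\label{prop:moser}
We have $\varphi_1^*\omega=\omega_p$.
\end{prop}

\begin{proof}
For $t\in(0,1]$ put
\[
\psi_t=m_t\circ\varphi_t,\qquad
\sigma_t=t^{-2}\eta_t=\omega+(t^{-2}-1)\Omega .
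\]
By \eqref{eqn:rescale}, $\psi_t$ is generated by $t^{-1}Z_t$. Since $\sigma_t$
is closed and $d\theta=2\Omega$,
\[
\frac{d}{dt}\psi_t^*\sigma_t
=\psi_t^*\big(\partial_t\sigma_t+d\,\iota_{t^{-1}Z_t}\sigma_t\big)
=\psi_t^*\big(-2t^{-3}\Omega+t^{-3}d\theta\big)=0 .
\]
So $\psi_t^*\sigma_t=\psi_1^*\sigma_1=\varphi_1^*\omega$ for all $t\in(0,1]$.
As $D\psi_t=t\,D\varphi_t$, this says that for all $x,u,v\in V$,
\[
(\varphi_1^*\omega)_x(u,v)
=(\eta_t)_{t\varphi_t(x)}\big(D\varphi_t(x)u,\,D\varphi_t(x)v\big).
\]
Let $t\to0$. Since $\varphi_0=\mathrm{id}$, the right side tends to
$(\eta_0)_0(u,v)=\omega_p(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:flow} and~\ref{prop:moser}, the map
$\Psi=\exp_p\circ\,\varphi_1$ is a symplectomorphism from $(V,\omega_p)$ onto
$(M,\omega)$. A symplectic basis of $V$ identifies $(V,\omega_p)$ with
$(\mathbb{R}^{2n},\omega_{std})$.
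\end{proof}

\begin{remark}
The proof gives slightly more. By \eqref{eqn:growth} we have
$r\circ\varphi_1\le r$, so $\Psi$ maps the standard ball of any radius into the
geodesic ball about $p$ of the same radius. Also, as in \cite{McDuff}, it is
enough to assume that $\exp_p$ is a diffeomorphism and that the curvature is
nonpositive on planes containing the radial direction, since the appendix uses
nothing else.
\end{remark}

\section{Appendix: a derivation of the contraction inequality}

For completeness we include the classical argument; compare
\cite[Ch.~IV, Lem.~2.3]{Ballmann}.

\begin{proof}[Proof of \eqref{eqn:contract}]
Let $v\ne0$ be a tangent vector at $y\in V$. The curves $t\mapsto t(y+sv)$ are
geodesics, so $Q(t)=dm_t(v)$ is a Jacobi field along $\gamma(t)=ty$. It satisfies
$Q(0)=0$ and $Q(1)=v$, and it is nonzero for $t>0$. Write $Q'$ for its covariant
derivative and $\mathrm{Rm}$ for the curvature tensor. For $t>0$, the Jacobi
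equation gives
\[
\frac{d^2}{dt^2}|Q|
=\frac{|Q|^2|Q'|^2-g(Q,Q')^2}{|Q|^3}
-\frac{g\big(\mathrm{Rm}(Q,\dot\gamma)\dot\gamma,Q\big)}{|Q|}\ \ge\ 0 ,
\]
by the Cauchy--Schwarz inequality and the curvature hypothesis. So $|Q|$ is
convex on $[0,1]$, and $|Q(t)|\le t\,|Q(1)|=t\,|v|$.
\end{proof}

\end{document}
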